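\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ical}{{\mathcal I}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Tcal}{{\mathcal T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\PrL}{{\mathrm{Pr}^L}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}[subsection]{Theorem}
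\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{remark}[subsection]{Remark}

\title{Invertible categories without compact objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an invertible presentable linear $\infty$-category need not be compactly generated, even when its base is rigidly compactly generated. Over every field we construct such a base, whose Balmer spectrum is a point, together with an invertible module in which every compact object is zero. This gives a negative answer to the tensor triangular form of a question of To\"en on derived Brauer groups.
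\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Tcal$ be a presentable stable symmetric monoidal $\infty$-category, and let $\Br^\dagger(\Tcal)$ be the group of equivalence classes of invertible objects of $\Mod_\Tcal(\PrL)$. Sending an Azumaya algebra in $\Tcal$ to its $\infty$-category of modules defines an inclusion
\[
\Br(\Tcal) \subseteq \Br^\dagger(\Tcal),
\]
and one would like to know whether this is an equality. If $\Tcal$ is compactly generated then so is the $\infty$-category of modules over any algebra in $\Tcal$. The first issue is therefore whether invertibility forces compact generation.

For modules over a ring this question goes back to To\"en \cite{Toen}. He showed that the existence of a compact generator is local for the fppf topology on quasi-compact quasi-separated derived schemes, and in particular that every $\mathbb G_m$-gerbe on such a scheme comes from a derived Azumaya algebra. Antieau and Gepner \cite{AG} developed the corresponding \'etale local theory over connective ring spectra. An abstract invertible $\infty$-category comes with no local generators, so further arguments are needed. Stefanich \cite{Stefanich} supplied these when $\Tcal = \Mod_R$ for a truncated connective $E_\infty$-ring $R$, and proved that $\Br = \Br^\dagger$ in that case.

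In \cite{Ramzi}, Ramzi formulates three conjectures of decreasing strength: compact generation should follow from smoothness, from smoothness and properness, or from invertibility. He states them over commutative ring spectra, and points out their analogues over more general bases. The strongest of the three was recently disproved by Frolov \cite{Frolov}. We are concerned here with the weakest.

\subsection*{Rigid bases}

Some hypothesis on the base is needed, since $\Tcal$ is an invertible module over itself and may have few compact objects. The standard hypothesis in tensor triangular geometry is that $\Tcal$ be \emph{rigidly compactly generated}: it is compactly generated, and its compact objects are exactly its dualizable objects. This holds for modules over an $E_\infty$-ring, for quasi-coherent sheaves on a perfect stack, and for equivariant spectra. Our main result shows that it is not enough. Recall from \cite{Mathew} that a commutative algebra in $\Tcal$ is \emph{descendable} if the thick ideal which it generates contains the unit.

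\begin{theorem}\label{theorem main}
Let $k$ be a field. There exist a nonzero $k$-linear rigidly compactly generated $\infty$-category $\Tcal$ and a homomorphism $(k,+) \rightarrow \Br^\dagger(\Tcal)$, $\lambda \mapsto \Ccal_\lambda$, with the following properties:
\begin{enumerate}[\normalfont (1)]
\item If $\lambda \neq 0$ then every compact object of $\Ccal_\lambda$ is zero.
\item There is a descendable commutative algebra $\Ocal$ in $\Tcal$ such that every $\Ccal_\lambda$ becomes trivial over $\Mod_\Ocal(\Tcal)$.
\item The Balmer spectrum of $\Tcal$ is a point. That is, the only thick ideals of compact objects are zero and the unit ideal.
\end{enumerate}
If $k$ has characteristic zero, one may also arrange that the mapping spectra between compact objects of $\Tcal$ are perfect over $k$.
\end{theorem}

To our knowledge these are the first invertible modules over a rigidly compactly generated base which are not compactly generated. Since an invertible module over a nonzero base is nonzero, we obtain:

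\begin{corollary}
For $\Tcal$ as in theorem \ref{theorem main}, the group $\Br^\dagger(\Tcal)/\Br(\Tcal)$ contains a copy of $(k,+)$. In particular, an invertible module which does not come from an Azumaya algebra may have infinite order, or any prime order. Furthermore, compact generation of invertible modules cannot be checked after base change along a descendable algebra.
\end{corollary}

The unit of $\Tcal$ is compact, so objects of a $\Tcal$-module which are atomic in the sense of \cite{Ramzi} are compact. Hence the analogues over $\Tcal$ of all three conjectures above are false. We emphasize that theorem \ref{theorem main} does not decide the case $\Tcal = \Mod_R$; see remark \ref{remark rings}.

\subsection*{Heisenberg gerbes}

Our examples are categories of twisted sheaves. The input is an object $V$ of a tensor category $\Acal$. From it we form the square-zero algebra $A = \one \oplus (V \otimes V)$ and a product $G$ of two free unipotent groups on $V$. The base $\Tcal(V)$ consists of the representations of $G$ on $A$-modules. The two factors of $G$ pair into the units of $A$, and this defines a gerbe. In a twisted representation the two factors commute only up to this pairing, so that one obtains operators satisfying
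\[
\rho \sigma - \sigma \rho = \lambda \eps,
\]
where $\eps$ lies in the square-zero ideal of $A$.

The prototype is the Heisenberg cocycle $1 + \eps xy$ on $\mathbb G_a \times \mathbb G_a$ over the dual numbers. It is not new, and has come up in connection with Conrad's question on the linearity of affine group schemes over that ring. In characteristic zero, taking traces shows that the above equation has no solution on a nonzero finite free module if $\lambda \neq 0$. This says nothing about compact generation, because $\eps$ is nullhomotopic on a Koszul complex. Our approach is to choose $V$ so large that no finite substitute for the Koszul complex exists. We call such objects \emph{generic} (definition \ref{definition generic}).

\begin{theorem}\label{theorem generic}
Let $\Acal$ be a split tensor category over $k$ (see \ref{conventions}) and let $V$ be a generic object of $\Acal$. Then $\Tcal(V)$ is nonzero and rigidly compactly generated, and the modules $\Ccal_\lambda(V)$ of construction \ref{construction twist} define a homomorphism $k \rightarrow \Br^\dagger(\Tcal(V))$ satisfying {\normalfont (1)--(3)} of theorem \ref{theorem main}.
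\end{theorem}

In characteristic zero, the standard object of Deligne's category $\Rep(\GL_t)$ is generic for $t \notin \ZZ$. In arbitrary characteristic we use an ultraproduct of categories of representations of tori, in the spirit of Deligne's ultraproduct description of interpolation categories. Categories of this kind were used by Barthel, Hyslop and Ramzi \cite{BHR} and by Coulembier \cite{Coulembier} to disprove the nerves of steel conjecture.

\subsection{Conventions and notation}\label{conventions}

From now on category means $\infty$-category, and we call ordinary categories classical. We use the theory of modules and of presentable categories from \cite{HA}. Mapping spectra are denoted by $\map$. An object is a \emph{finite extension} of a list of objects if it has a finite filtration with those graded pieces.

We fix a field $k$. A \emph{split tensor category} is an essentially small classical $k$-linear abelian category $\Acal$ with a $k$-bilinear symmetric monoidal structure, such that every object is dualizable, every short exact sequence splits, and $\End(\one)$ is a field. If $X$ is a nonzero object of $\Acal$ then $\one$ is a summand of $X \otimes X^\vee$: the kernel of the coevaluation is a proper summand of $\one$, hence zero.

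We let $\D(\Acal)$ be the ind-completion of the stable category of bounded complexes in $\Acal$. Its compact objects are the finite sums of shifts of objects of $\Acal$, and $\map(X,Y)$ is concentrated in degree zero for $X,Y$ in $\Acal$. There is a fully faithful symmetric monoidal functor $\Ind(\Acal) \rightarrow \D(\Acal)$ preserving direct sums and filtered colimits. A \emph{classical algebra} is a commutative algebra $B$ in $\Ind(\Acal)$. We write $\Mod_B = \Mod_B(\D(\Acal))$, and let $B^\times$ be the group of units of the ring $\Hom(\one, B)$.

Finally, $\Gr(\Acal)$ is the split tensor category of finitely supported $\ZZ$-graded objects of $\Acal$, with no signs in its symmetry. We identify $\D(\Gr(\Acal))$ with the category of $\ZZ$-graded objects of $\D(\Acal)$, and denote by $L$ the object $\one$ placed in degree one.

\section{Affineness of \texorpdfstring{$BG$}{BG}}

Let $\Acal$ be a split tensor category and let $V$ be an object of $\Acal$, with dual $U$. In this section we define $\Tcal(V)$, show that its modules may be constructed by descent, and prove that it is rigidly compactly generated. No assumption on $V$ is needed until section \ref{section generic}.

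\begin{notation}\label{notation group}
Let $K = \bigoplus_{n \geq 0} U^{\otimes n}$, regarded as a commutative Hopf algebra in $\Ind(\Acal)$ via the shuffle product and the deconcatenation coproduct. Let $H = K \otimes K$. For each classical algebra $B$ we let $G(B)$ be the group of algebra maps $H \rightarrow B$. This is a product of two groups, corresponding to the two copies of $K$.

Let $J = V \otimes V$ and let $A = \one \oplus J$ be the split square-zero extension. The functor which sends a classical $A$-algebra $B$ to the nerve of $G(B)$ is corepresented by a cosimplicial classical $A$-algebra $A^\bullet$, with $A^n = A \otimes H^{\otimes n}$.
\end{notation}

\begin{construction}\label{construction base}
We set
\[
\Tcal = \Tcal(V) = \Tot \Mod_{A^\bullet},
\]
and let $u: \Tcal \rightarrow \Mod_A$ be the projection. This functor is symmetric monoidal, conservative and colimit preserving. There is a symmetric monoidal functor $\D(\Acal) \rightarrow \Tcal$ sending $X$ to $A^\bullet \otimes X$, which we omit from the notation.

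The zeroth coface maps define a map of cosimplicial algebras $A^\bullet \rightarrow A^{\bullet + 1}$. For every $[m] \rightarrow [n]$ the induced map $A^{m+1} \otimes_{A^m} A^n \rightarrow A^{n+1}$ is an isomorphism. Indeed, this holds for the classical tensor product because $G$ is a group, and the classical and derived tensor products agree because $A^{m+1} = H \otimes A^m$ is a free $A^m$-module. Hence $A^{\bullet+1}$ is a commutative algebra in $\Tcal$, which we denote by $\Ocal$.
\end{construction}

\begin{lemma}\label{lemma resolution}
The algebra $\Ocal$ has the following properties:
\begin{enumerate}[\normalfont (1)]
\item The unit of $\Tcal$ is a finite extension of $\Ocal$, $(U \oplus U) \otimes \Ocal[-1]$ and $U \otimes U \otimes \Ocal[-2]$. In particular, $\Ocal$ is descendable.
\item $\Ocal$ belongs to the localizing subcategory of $\Tcal$ generated by the objects of $\Acal$.
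\end{enumerate}
\end{lemma}
\begin{proof}
An $H$-comodule $M$ in $\Ind(\Acal)$ determines a cartesian $A^\bullet$-module with terms $A^n \otimes M$. The terms are free, so this is an object of $\Tcal$. The resulting functor is symmetric monoidal and preserves filtered colimits. It sends short exact sequences of comodules which split in $\Ind(\Acal)$ to cofiber sequences, as one sees by applying $u$. The regular comodule $H$ is sent to $\Ocal$; here the choice of left or right translations is immaterial, since the antipode exchanges them.

Splitting off the first letter of a nonempty word identifies the right $K$-comodule $K/\one$ with $U \otimes K$, where the coaction on $U$ is trivial. We obtain an exact sequence of comodules
\[
0 \rightarrow \one \rightarrow K \rightarrow U \otimes K \rightarrow 0
\]
which splits in $\Ind(\Acal)$. Each factor of $H$ thus gives a presentation of the unit of $\Tcal$ as a fiber. Item (1) follows by tensoring the two presentations.

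For (2), filter $H$ by total word length. This is an exhaustive filtration by subcomodules which splits in $\Ind(\Acal)$, and its graded pieces are objects of $\Acal$ with trivial coaction.
\end{proof}

\begin{notation}
A \emph{sheaf of categories} is an object $\Ccal^\bullet$ of $\Tot \Mod_{\Mod_{A^\bullet}}(\PrL)$. Extension of scalars gives a symmetric monoidal functor
\[
\Loc: \Mod_\Tcal(\PrL) \rightarrow \Tot \Mod_{\Mod_{A^\bullet}}(\PrL),
\]
with right adjoint $\Gamma(\Ccal^\bullet) = \Tot \Ccal^\bullet$. We continue to write $u$ for the projection $\Gamma(\Ccal^\bullet) \rightarrow \Ccal^0$.
\end{notation}

The next two statements are instances of the descent arguments of Gaitsgory \cite{Gaitsgory} and Mathew \cite{Mathew}. We include proofs since we work over $\D(\Acal)$.

\begin{lemma}\label{lemma decalage}
There is a symmetric monoidal equivalence $\Mod_\Ocal(\Tcal) = \Mod_A$, and for every sheaf of categories $\Ccal^\bullet$ a compatible equivalence of modules $\Mod_\Ocal(\Gamma(\Ccal^\bullet)) = \Ccal^0$. These identify the free module functors with $u$. In particular, the right adjoint $u_*$ of $u$ is $\Tcal$-linear and colimit preserving, and $u$ preserves compact objects.
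\end{lemma}
\begin{proof}
Passage to $\Ocal$-modules commutes with limits of $\Tcal$-modules. We therefore have
\[
\Mod_\Ocal(\Tot \Ccal^\bullet) = \Tot \Mod_{A^{\bullet+1}}(\Ccal^\bullet) = \Tot \Ccal^{\bullet+1} = \Ccal^0.
\]
The second equivalence holds because $\Ccal^\bullet$ is compatible with extension of scalars, and the third because the augmented cosimplicial object $\Ccal^0 \rightarrow \Ccal^{\bullet+1}$ is split. These equivalences are symmetric monoidal if $\Ccal^\bullet = \Mod_{A^\bullet}$, and respect module structures in general. The last one is the projection to $\Ccal^1$ followed by the codegeneracy $s^0$. Hence the free module functor corresponds to $s^0 d^0 u = u$, and $u_*$ corresponds to the forgetful functor.
\end{proof}

\begin{proposition}\label{proposition affine}
The functor $\Loc$ is a symmetric monoidal equivalence.
\end{proposition}
\begin{proof}
By lemma \ref{lemma decalage} the counit $\Loc \Gamma(\Ccal^\bullet) \rightarrow \Ccal^\bullet$ is an equivalence in cosimplicial degree zero, and hence in all degrees. It remains to show that $\Loc$ is conservative.

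Let $F: \Ccal \rightarrow \Dcal$ be a map of $\Tcal$-modules which induces an equivalence on $\Ocal$-modules. If $N$ is an $\Ocal$-module in $\Ccal$ then $\map(M,N) = \map_\Ocal(\Ocal \otimes M, N)$ for all $M$ in $\Ccal$, and similarly in $\Dcal$. Thus $\map(M,N) \rightarrow \map(FM,FN)$ is an isomorphism for such $N$. By lemma \ref{lemma resolution}, every object of $\Ccal$ is a finite extension of objects underlying $\Ocal$-modules, so $F$ is fully faithful. Its image is then a stable subcategory containing all objects underlying $\Ocal$-modules. By the same lemma this is all of $\Dcal$.
\end{proof}

\begin{proposition}\label{proposition rigid}
The category $\Tcal$ has the following properties:
\begin{enumerate}[\normalfont (1)]
\item It is nonzero and rigidly compactly generated, and the objects of $\Acal$ generate it.
\item Every nonzero thick ideal of compact objects contains the unit.
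\item If $\Acal$ has finite dimensional Hom spaces over $k$, then the mapping spectra between compact objects of $\Tcal$ are perfect over $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\Tcal \neq 0$ since $u(\one) = A$. Let $X$ be an object of $\Acal$. By lemmas \ref{lemma resolution} and \ref{lemma decalage}, the functor $\map_\Tcal(X,-)$ is a finite extension of functors of the form
\[
N \mapsto \map_{\D(\Acal)}(X, U^{\otimes i} \otimes u(N))[-i], \qquad 0 \leq i \leq 2.
\]
Hence $X$ is compact in $\Tcal$. The localizing subcategory generated by $\Acal$ contains $u_*(A \otimes X) = \Ocal \otimes X$ by part (2) of lemma \ref{lemma resolution}. Since the objects $A \otimes X$ generate $\Mod_A$, it contains the image of $u_*$, and so it equals $\Tcal$ by part (1) of that lemma. Thus $\Tcal$ has a compact unit and a set of compact dualizable generators, which proves (1). It suffices to check (3) on these generators, where it follows from the above description of $\map_\Tcal(X,-)$.

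We now prove (2). Let $M$ be a nonzero compact object and let $\Ical$ be the localizing ideal which it generates. Set $P = u(M)$ and $X = P \otimes_A \one$. Then $X$ is compact in $\D(\Acal)$. Since $A$ acts on $J$ through its augmentation, there is a cofiber sequence
\begin{equation}\label{equation nakayama}
J \otimes X \rightarrow P \rightarrow X,
\end{equation}
which shows that $X \neq 0$. Regard objects of $\D(\Acal)$ as $A$-modules through the augmentation. Then $\Ical$ contains $M \otimes u_*(X^\vee) = u_*(X \otimes X^\vee)$, and therefore its summand $u_*(\one)$. The object $\Ocal = u_*(A)$ is an extension of $u_*(\one)$ and $J \otimes u_*(\one)$, so it belongs to $\Ical$. By lemma \ref{lemma resolution}, so does the unit. Finally, a compact object in the localizing subcategory generated by a set of compact objects belongs to the thick subcategory which they generate (\cite{Neeman} lemma 2.2). Applying this to the objects $M \otimes Y$ with $Y$ in $\Acal$ finishes the proof.
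\end{proof}

\section{Construction of \texorpdfstring{$\Ccal_\lambda(V)$}{the twisted categories}}

We now construct invertible $\Tcal$-modules. We follow the usual description of twisted sheaves by cocycles, as in \cite{Caldararu}.

\begin{construction}\label{construction cocycle}
Let $B$ be a classical $A$-algebra. For $g$ in $G(B)$ let $\xi(g), \eta(g): U \rightarrow B$ be the restrictions of $g$ to the words of length one in the first and second copy of $K$, respectively. These words are primitive, so $\xi$ and $\eta$ are homomorphisms $G(B) \rightarrow \Hom(U,B)$. Given $g,h$ in $G(B)$ we let $w(g,h)$ be the composite
\[
\one \rightarrow (V \otimes V) \otimes U \otimes U \xrightarrow{\ j \otimes \xi(g) \otimes \eta(h)\ } B \otimes B \otimes B \rightarrow B.
\]
Here $j: J \rightarrow B$ is the structure map, and the first arrow is the coevaluation which matches the first $V$ with the first $U$ and the second with the second.

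The function $w$ is additive in each variable, and any product of two of its values vanishes since $J$ squares to zero. It follows that for each $\lambda$ in $k$ the function
\[
\alpha_\lambda(g,h) = 1 + \lambda w(g,h)
\]
takes values in $B^\times$ and is multiplicative in each variable. In particular it is a $2$-cocycle. It is natural in $B$, so it defines a $2$-cocycle $\alpha_\lambda$ in the cosimplicial abelian group $(A^\bullet)^\times$. We have $\alpha_\lambda \alpha_\mu = \alpha_{\lambda + \mu}$.
\end{construction}

\begin{construction}\label{construction twist}
For each classical algebra $B$ let $\mathfrak{br}(B)$ be the $E_\infty$-group of invertible objects of $\Mod_{\Mod_B}(\PrL)$. Its double loop space is the space of automorphisms of the $B$-module $B$, which is the discrete group $B^\times$. The $2$-connective cover of $\mathfrak{br}(B)$ is therefore naturally the Eilenberg--MacLane space $K(B^\times, 2)$, and we obtain a homomorphism
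\[
H^2((A^\bullet)^\times) = \pi_0 \Tot K((A^\bullet)^\times, 2) \rightarrow \pi_0 \Tot \mathfrak{br}(A^\bullet) = \Br^\dagger(\Tcal).
\]
The last identification is given by proposition \ref{proposition affine}. Let $\Ccal_\lambda^\bullet$ be the invertible sheaf of categories determined by $\alpha_\lambda$, and set
\[
\Ccal_\lambda = \Ccal_\lambda(V) = \Gamma(\Ccal^\bullet_\lambda).
\]
Then $\lambda \mapsto \Ccal_\lambda$ is a homomorphism $k \rightarrow \Br^\dagger(\Tcal)$.
\end{construction}

We will only use the part of a descent datum which is visible in the homotopy category.

\begin{definition}\label{definition action}
Let $P$ be an object of $\Mod_A$ and let $\varphi$ be an automorphism of $P \otimes_A A^1$ in the homotopy category of $\Mod_{A^1}$. For a classical $A$-algebra $B$, an element $g$ of $G(B)$ is the same as a map of $A$-algebras $A^1 \rightarrow B$. We let $\varphi_g$ be the induced automorphism of $P \otimes_A B$. We say that $\varphi$ is a \emph{$\lambda$-twisted action} if
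\begin{equation}\label{equation cocycle}
\varphi_g \varphi_h = \alpha_\lambda(g,h) \varphi_{gh}
\end{equation}
holds in the homotopy category of $\Mod_B$, for all $B$ and all $g,h$ in $G(B)$.
\end{definition}

\begin{remark}\label{remark action}
Taking $g = h = 1$ in \eqref{equation cocycle} shows that $\varphi_1 = \id$. Furthermore, it suffices to impose \eqref{equation cocycle} in the universal case $B = A^2$. A $k$-linear symmetric monoidal functor $\Phi$ between split tensor categories carries $A^\bullet$ and $\alpha_\lambda$ to the corresponding data for $\Phi(V)$. Consequently, it carries $\lambda$-twisted actions to $\lambda$-twisted actions.
\end{remark}

\begin{proposition}\label{proposition compact}
The module $\Ccal_\lambda$ becomes trivial over $\Mod_\Ocal(\Tcal)$. If it has a nonzero compact object, then some nonzero compact object of $\Mod_A$ admits a $\lambda$-twisted action.
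\end{proposition}
\begin{proof}
We have $\Ccal^0_\lambda = \Mod_A$, so the first claim follows from lemma \ref{lemma decalage}. If $M$ is a nonzero compact object of $\Ccal_\lambda$ then $P = u(M)$ is compact by the same lemma. It is nonzero since every component of $M$ is obtained from $P$ by extension of scalars.

The point of $\Tot K((A^\bullet)^\times, 2)$ defined by $\alpha_\lambda$ consists of the base point in degree zero, the constant path in degree one, and a $2$-simplex with constant boundary representing $\alpha_\lambda$ in degree two. Thus $\Ccal^\bullet_\lambda$ agrees with $\Mod_{A^\bullet}$ in degrees at most one, and $M$ determines an automorphism $\varphi$ of $P \otimes_A A^1$. The component of $M$ in degree two shows that the three pullbacks of $\varphi$ to $A^2$ satisfy the cocycle identity up to multiplication by $\alpha_\lambda$. This is the universal case of \eqref{equation cocycle}.\footnote{This fixes the orientation in the identification $H^2 = \pi_0 \Tot$. The other choice replaces $\lambda$ by $-\lambda$, which affects none of our statements.}
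\end{proof}

\section{Generic objects}\label{section generic}

It remains to find objects $V$ for which twisted actions on compact modules cannot exist. The following condition asks that, given any $X$, we can split off from $V$ a line which some constituent of $X$ does not involve.

\begin{definition}\label{definition generic}
An object $V$ of a split tensor category $\Acal$ is \emph{generic} if for every nonzero $X$ in $\Acal$ there exist a split tensor category $\Acal'$, a $k$-linear symmetric monoidal functor $\Phi: \Acal \rightarrow \Gr(\Acal')$ and an object $Y$ of $\Acal'$ such that:
\begin{enumerate}[\normalfont (i)]
\item $L$ is a direct summand of $\Phi(V)$.
\item $\Hom(Y, \Phi(X)_n)$ is nonzero for $n = 0$ and zero for $n \neq 0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{proposition vanishing}
Suppose that $V$ is generic and $\lambda \neq 0$. Then every compact object of $\Mod_A$ which admits a $\lambda$-twisted action is zero.
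\end{proposition}
\begin{proof}
Suppose that $P$ is a nonzero compact $A$-module with a $\lambda$-twisted action $\varphi$. By \eqref{equation nakayama}, the compact object $X = P \otimes_A \one$ of $\D(\Acal)$ is nonzero. Write $X = \bigoplus_m X^m[-m]$ with $X^m$ in $\Acal$, and choose $\Acal'$, $\Phi$ and $Y$ as in definition \ref{definition generic} for the object $\bigoplus_m X^m$. For a graded object $Z$ of $\D(\Acal')$ set
\[
F_n(Z) = \map_{\D(\Acal')}(Y, Z_n).
\]
Then $F_n(\Phi X)$ is nonzero exactly when $n = 0$.

Choose maps $i: L \rightarrow \Phi(V)$ and $r: \Phi(V) \rightarrow L$ with $ri = \id$. Consider the square-zero extension $E = \one \oplus L^{\otimes 2}$ in $\Gr(\Acal')$, which we write as $\one[\eps]/(\eps^2)$ with $\eps$ of degree two. The map $r \otimes r$ makes $E$ into a $\Phi(A)$-algebra. Let
\[
Q = \Phi(P) \otimes_{\Phi(A)} E.
\]
We will compute the effect of multiplication by $\eps$ on $F_0(Q)$ in two ways.

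We have $Q \otimes_E \one = \Phi(X)$. Tensoring $Q$ over $E$ with $L^{\otimes 2} \rightarrow E \rightarrow \one$ therefore yields cofiber sequences
\[
F_{n-2}(\Phi X) \rightarrow F_n(Q) \rightarrow F_n(\Phi X).
\]
Taking $n = 0,1,2$ we find that $F_0(Q) \rightarrow F_0(\Phi X)$ is an isomorphism, that $F_1(Q) = 0$, and that $F_0(\Phi X) \rightarrow F_2(Q)$ is an isomorphism. Multiplication by $\eps$ on $E$ is the composite of $E$-module maps $L^{\otimes 2} \otimes E \rightarrow L^{\otimes 2} \rightarrow E$. It follows that
\begin{equation}\label{equation epsilon}
\eps: F_0(Q) \rightarrow F_2(Q)
\end{equation}
is the composite of the two isomorphisms above. In particular, it is an isomorphism between nonzero spectra.

We now use the twisted action, which passes to $\Phi(P)$ by remark \ref{remark action}. Let
\[
B = E \otimes (\one \oplus L^{-1}) \otimes (\one \oplus L^{-1}) = E[x,y]/(x^2,y^2),
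\]
with $x$ and $y$ of degree $-1$. There is an algebra map $\Phi(K) \rightarrow \one \oplus L^{-1}$ which is given by $i^\vee$ on words of length one and vanishes on longer words. Let $g$ be the element of $G(B)$ given by this map on the first copy of $\Phi(K)$, using the variable $x$, and by the counit on the second copy. Define $h$ in the same way, using the second copy and the variable $y$.

The elements $g$ and $h$ lie in different factors of $G(B)$, so they commute. We have $w(h,g) = 0$ because $\xi(h) = 0$, and $w(g,h) = \eps xy$ because $ri = \id$. Hence \eqref{equation cocycle} gives
\begin{equation}\label{equation commutator}
\varphi_g \varphi_h = (1 + \lambda \eps xy) \varphi_h \varphi_g.
\end{equation}

The element $g$ is defined over $E[x]/(x^2)$, and becomes the identity upon setting $x = 0$. By adjunction, $\varphi_g$ is then determined by an $E$-linear map $Q \rightarrow Q \oplus (Q \otimes L^{-1})$ whose first component is the identity. In other words $\varphi_g = 1 + x\rho$, where $\rho$ is an $E$-linear endomorphism of $Q$ which raises the grading by one. Similarly, $\varphi_h = 1 + y\sigma$ with $\sigma$ raising the grading by one. Comparing coefficients of $xy$ in \eqref{equation commutator} we obtain
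\[
\rho\sigma - \sigma\rho = \lambda \eps
\]
up to homotopy. The maps $F_0(Q) \rightarrow F_2(Q)$ induced by $\rho\sigma$ and $\sigma\rho$ both factor through $F_1(Q) = 0$. Since $\lambda \neq 0$, the map \eqref{equation epsilon} is zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem generic}]
The assertions about $\Tcal(V)$, including (3), are contained in proposition \ref{proposition rigid}. The homomorphism is given by construction \ref{construction twist}. Item (2) follows from lemma \ref{lemma resolution} and proposition \ref{proposition compact}, and item (1) from propositions \ref{proposition compact} and \ref{proposition vanishing}.
\end{proof}

We next give two examples of generic objects. The first exists over any field.

\begin{construction}\label{construction ultraproduct}
Fix a nonprincipal ultrafilter on the positive integers. We say that a condition holds for almost all $N$ if it holds on a member of the ultrafilter. For $\mu$ in $\ZZ^N$ write $|\mu| = \sum_i |\mu_i|$.

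Let $\Acal_\infty$ be the following classical category. An object is a sequence $X = (X_N)$, where $X_N$ is a finite dimensional $\ZZ^N$-graded vector space over $k$, such that the weights $\mu$ which occur in $X_N$ have $|\mu|$ bounded independently of $N$. We let $\Hom(X,Y)$ be the ultraproduct of the spaces of graded maps $X_N \rightarrow Y_N$.

Kernels, cokernels, splittings, tensor products and duals may be formed termwise, and preserve boundedness. The ring $\End(\one)$ is an ultrapower of $k$, hence a field. Thus $\Acal_\infty$ is a split tensor category. We let $V_\infty$ be the sequence $(k^N)$, where the $i$-th basis vector has as its weight the $i$-th basis vector $e_i$ of $\ZZ^N$.
\end{construction}

\begin{proposition}\label{proposition ultraproduct}
The object $V_\infty$ is generic.
\end{proposition}
\begin{proof}
Let $X$ be a nonzero object, with weights bounded by $d$. For almost all $N$ we have $X_N \neq 0$ and $N > d$. For each such $N$ choose a weight $\mu^N$ of $X_N$ with $|\mu^N|$ maximal. It has at most $d$ nonzero coordinates, so we may choose an index $i(N)$ at which it vanishes. Let $Y_N$ be a line of weight $\mu^N$. For the remaining $N$ set $i(N) = 1$ and $Y_N = 0$.

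Regrading along the homomorphisms
\[
\ZZ^N \rightarrow \ZZ \times \ZZ^N, \qquad \mu \mapsto (\mu_{i(N)},\ \mu - \mu_{i(N)} e_{i(N)})
\]
defines a $k$-linear symmetric monoidal functor $\Phi: \Acal_\infty \rightarrow \Gr(\Acal_\infty)$. We have $\Phi(V_\infty)_1 = \one$, which gives (i). The group $\Hom(Y, \Phi(X)_n)$ is the ultraproduct of the weight spaces of $X_N$ of weight $\mu^N + n e_{i(N)}$. This is nonzero for $n = 0$. It vanishes for $n \neq 0$ by maximality, since $|\mu^N + n e_{i(N)}| = |\mu^N| + |n|$.
\end{proof}

For the second example, assume that $k$ has characteristic zero and let $t$ be an element of $k$. We recall the following from \cite{Deligne} section 10. The category $\Rep(\GL_t)$ is obtained by adjoining direct sums and summands to a category whose objects are words in $V$ and $V^\vee$. The morphisms between two words have a basis given by oriented matchings, which compose by concatenation, with each closed loop replaced by $t$. Every dualizable object of dimension $t$ in an idempotent complete additive $k$-linear symmetric monoidal classical category is the image of $V$ under a $k$-linear symmetric monoidal functor. If $t \notin \ZZ$ then $\Rep(\GL_t)$ is semisimple abelian, and so it is a split tensor category with finite dimensional Hom spaces.

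\begin{proposition}\label{proposition deligne}
If $t \notin \ZZ$ then the object $V$ of $\Rep(\GL_t)$ is generic.
\end{proposition}
\begin{proof}
Let $\Acal' = \Rep(\GL_{t-1})$, with standard object $V'$. Let $\Phi: \Rep(\GL_t) \rightarrow \Gr(\Acal')$ be the functor which sends $V$ to $V' \oplus L$, with $V'$ in degree zero. Then (i) holds.

In either category, let $I_d$ be the ideal of morphisms which factor through a sum of words of length less than $d$. Consider a word $W = V^{\otimes a} \otimes (V^\vee)^{\otimes b}$ of length $d = a+b$. A matching from $W$ to itself is a permutation if it has $d$ through strands, and otherwise it factors through a shorter word. Conversely, a composite of matchings through a shorter word has fewer than $d$ through strands. Hence
\[
\End(W)/I_d = k[\Sigma_a \times \Sigma_b],
\]
and the same holds for the corresponding word $W'$ in $V'$. The object $\Phi(W)$ is the sum of $W'$, placed in degree zero, and of shorter words placed in various degrees. The functor $\Phi(-)_0$ preserves $I_d$, and the induced map $\End(W)/I_d \rightarrow \End(W')/I_d$ sends each permutation to itself. It is therefore an isomorphism.

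Let $X$ be a nonzero object, and let $d$ be minimal such that $X$ is a summand of a sum of words of length at most $d$. Then $X$ has a simple summand $Z$ whose identity is not in $I_d$. This $Z$ is the image of an idempotent on a word $W$ of length $d$, and that idempotent is nonzero modulo $I_d$. By the previous paragraph the identity of $\Phi(Z)_0$ is not in $I_d$. Consequently $\Phi(X)_0$ has a simple summand $Y$ which occurs in no word of length less than $d$. For $n \neq 0$ the object $\Phi(X)_n$ is a summand of a sum of words of length less than $d$, so $\Hom(Y, \Phi(X)_n) = 0$. This proves (ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem main}]
Apply theorem \ref{theorem generic} to the object from proposition \ref{proposition ultraproduct}. In characteristic zero use instead proposition \ref{proposition deligne} with $t = 1/2$. The last assertion then follows from part (3) of proposition \ref{proposition rigid}.
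\end{proof}

\begin{remark}\label{remark rings}
For $t \notin \ZZ$ no Schur functor annihilates the standard object of $\Rep(\GL_t)$, nor its image in $\Tcal(V)$. By contrast, every perfect module over a rational $E_\infty$-ring is annihilated by some Schur functor; see \cite{Hyslop}. Our method does not produce a counterexample over a ring spectrum. It does show that a proof of compact generation over $\Mod_R$ must use more than the fact that $\Mod_R$ is rigidly compactly generated, even after reducing to a base whose Balmer spectrum is a point.
\end{remark}

\end{document}
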